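\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[top=35mm, bottom=25mm, left=32mm, right=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\sus}{\subseteq}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Pro}{Pro}

\begin{document}

\title{Profunctors between chains and Stanley depth}
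\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the depth of a monomial ideal $\fa$ in a polynomial ring $S$, and the Stanley depths of $\fa$ and $S/\fa$. Three inequalities between them survived the counterexample of Duval, Goeckner, Klivans and Martin to Stanley's conjecture: the conjecture for ideals, $\sdepth \fa \geq \depth \fa$, Herzog's conjecture $\sdepth \fa \geq \sdepth S/\fa$, and Katth\"an's bound $\sdepth S/\fa \geq \depth S/\fa - 1$.

We show that all three are false. They fail over every field, for squarefree ideals, and by an amount linear in the number of variables. Our ideals live in tensor powers of a small polynomial ring. We get their filtrations and Stanley decompositions from the {\em ascents} and {\em graphs} of profunctors between chains.
\end{abstract}

\maketitle

\section*{Introduction}

This article applies profunctors between posets to the Stanley depth of monomial ideals. Let $\fa$ be a monomial ideal in a polynomial ring $S$ in $n$ variables over a field $\kk$. Each of $\fa$ and $S/\fa$ may be written as a finite direct sum of spaces $m\kk[Z]$, where $m$ is a monomial and $Z$ a set of variables. The {\em Stanley depth} is the largest $\rho$ for which this can be done with all $|Z| \geq \rho$.

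Stanley \cite{St} conjectured that this number is never less than the depth. Duval, Goeckner, Klivans and Martin \cite{DGKM} disproved this for quotient rings, by an example with depth $4$ and Stanley depth $3$. This left the following three statements undecided.
\begin{itemize}
\item[(A)] $\sdepth \fa \geq \depth \fa$. This is Stanley's conjecture for ideals.
\item[(B)] $\sdepth S/\fa \geq \depth S/\fa - 1$, proposed by Katth\"an \cite{Ka}.
\item[(C)] $\sdepth \fa \geq \sdepth S/\fa$, conjectured by Herzog \cite{He}. Rauf \cite{Ra} asked if the inequality is even strict.
\end{itemize}
We disprove all three. For (A) and (B) the result is the following.

\medskip
\noindent {\bf Theorem \ref{thm:depth}.} {\em Let $S$ have $n = 6g$ variables, $g \geq 2$.
\begin{itemize}
\item[a.] There is a squarefree monomial ideal $\fa$ with
$\depth \fa - \sdepth \fa \geq g/4 - 3\sqrt g$.
It may be chosen with a linear resolution, or alternatively with $S/\fa$ Cohen--Macaulay.
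\item[b.] There is a squarefree monomial ideal $\fa$ with $S/\fa$ Cohen--Macaulay and
$\depth S/\fa - \sdepth S/\fa \geq g/4 - 4\sqrt g$.
\end{itemize}}

\medskip
For (C) we have:

\medskip
\noindent {\bf Theorem \ref{thm:herzog}.} {\em Let $S$ have $n = 5g$ variables. There is a squarefree monomial ideal $\fa$, generated in one degree, with}
\[ \sdepth S/\fa - \sdepth \fa \geq (g-41)/20. \]

Depths and Stanley depths lie between $0$ and $n$, so in each case the order of growth is the largest possible. In Theorem \ref{thm:small} we also give a counterexample to (A) of projective dimension two, in $43$ variables.

\medskip
\noindent{\em The role of profunctors.}
Fl{\o}ystad \cite{Fl} associates to a profunctor $f$ from $P$ to $Q$ two disjoint subsets of $Q \times P$, its ascent $\Lambda f$ and its graph $\Gamma f$. He shows that they carry every cut in the poset of profunctors to a cut in the Boolean lattice on $Q \times P$. For finite posets his proof yields a partition of this Boolean lattice into the intervals from $\Lambda f$ to the complement of $\Gamma f$, and the partition respects the order on profunctors. Such a partition is useful on both sides of our problem. Its intervals give Stanley decompositions, and its order gives filtrations of modules.

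We start from monomial ideals $J \sus I$ in a small ring $S_0$. A monomial of $S_0$ gets type $0$ if it is outside $I$, type $1$ if it is in $I$ but not in $J$, and type $2$ if it is in $J$. A monomial of $S_0^{\otimes g}$ then has a type in $\{0,1,2\}^g$, and a cut in this lattice defines a monomial ideal. We choose the pair so that $I/J$ has unexpectedly small Stanley depth. What matters is then how many factors $I/J$ each side of the cut is forced to use.

\begin{example} \label{ex:intro}
Twelve words in $\{0,1,2\}^3$ contain both a $0$ and a $2$. They split into six boxes:
\[ \begin{array}{lll}
\{0\} \times \{2\} \times \{1,2\}, \quad & \{0\} \times \{0,1\} \times \{2\}, \quad & \{1,2\} \times \{0\} \times \{2\}, \\
\{2\} \times \{0\} \times \{0,1\}, & \{2\} \times \{1,2\} \times \{0\}, & \{0,1\} \times \{2\} \times \{0\}.
\end{array} \]
No box has a factor $\{1\}$, so $I/J$ is avoided altogether. In each box the one-element factors come from the ascent of a profunctor and the others from its graph. Proposition \ref{pro:alt} does this for all $g$.
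\end{example}

\noindent{\em Relation to earlier work.}
Statements (A), (B) and (C) are known in many special cases, for instance for ideals with at most five generators \cite{IKM}. We know of no earlier counterexample to any of them. Katth\"an \cite{Ka} conjectured that the Betti poset of $\fa$ determines $n - \sdepth \fa$ and $n - \sdepth S/\fa$, and proved that this implies (A) and (B). So his conjecture is also false.

The pair $J \sus I$ behind Theorem \ref{thm:depth} is the Alexander dual of a relative complex on six vertices found in \cite{DGKM}. What we add is that the obstruction in this example is a counting inequality, which accumulates in tensor powers and can be transferred to an ideal. Bounding Stanley depth by counting monomials in two consecutive degrees is standard, see \cite{BHKTY}, \cite{BKU}. In particular the factor $1/(s+1)$ in Section \ref{sec:depth} is the one known from squarefree Veronese ideals \cite{KSSY}.

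\medskip
The article is organized as follows:
\begin{itemize}
\item[\ref{sec:prelim}.] {\sc Preliminaries on monomial modules.} We recall what we need on Stanley depth and depth, and define our ideals.
\item[\ref{sec:pro}.] {\sc Ascents, graphs and intervals.} We state the interval partition and derive two consequences for chains.
\item[\ref{sec:herzog}.] {\sc An ideal and its quotient.} We disprove (C).
\item[\ref{sec:depth}.] {\sc Stanley depth and depth.} We disprove (A) and (B).
\item[\ref{sec:small}.] {\sc Projective dimension two.} We give the smaller counterexample to (A), and some open problems.
\end{itemize}

\medskip
\noindent{\em Note.} The field $\kk$ is arbitrary and tensor products are over $\kk$. The chain $\{1 < \cdots < m\}$ is denoted $[m]$.

\section{Preliminaries on monomial modules} \label{sec:prelim}

We collect elementary bounds for Stanley depth and standard facts on depth. Then we introduce the two families of ideals studied in the article.

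\subsection{Stanley decompositions}
A {\em monomial module} is a quotient $M = B/A$ of monomial ideals $A \subsetneq B$ in a polynomial ring, where $A$ may be zero and $B$ may be the ring. The monomials of $M$ are those in $B$ and not in $A$. A {\em Stanley space} $m\kk[Z]$ is the span of all products of the monomial $m$ with monomials in the variables $Z$. We call the elements of $Z$ its {\em directions}. A {\em Stanley decomposition} of $M$ is a finite family of Stanley spaces whose monomials partition those of $M$. The Stanley depth $\sdepth M$ is the largest $\rho$ such that $M$ has a decomposition where every space has at least $\rho$ directions.

\begin{lemma} \label{lem:basic} Let $M$ and $N$ be monomial modules.
\begin{itemize}
\item[a.] The monomials of a Stanley space are closed under $\gcd$ and $\operatorname{lcm}$.
\item[b.] If the monomials of $M$ are partitioned by those of finitely many monomial modules $M_j$, then $\sdepth M \geq \min_j \sdepth M_j$.
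\item[c.] If $M$ and $N$ are in disjoint sets of variables, then $\sdepth M \otimes N \geq \sdepth M + \sdepth N$.
\item[d.] If $e$ is the least degree with $M_e \neq 0$, then $\sdepth M \leq \dim_\kk M_{e+1}/\dim_\kk M_e$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts a and b are clear, and for c we multiply the spaces of two decompositions. In d, the monomials of degree $e$ generate distinct spaces of any decomposition. Such a space $m\kk[Z]$ contains $|Z|$ monomials of degree $e+1$.
\end{proof}

\subsection{Depth and regularity}
The following is standard. Part a follows by tensoring minimal free resolutions, and b and c from the long exact sequence of $\operatorname{Tor}$. For d see \cite{Sm} or \cite[Section 5.1]{BH}.

\begin{fact} \label{fact} \hskip 1mm
\begin{itemize}
\item[a.] Depth and Castelnuovo--Mumford regularity are additive on tensor products of modules in disjoint sets of variables.
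\item[b.] If a graded module $M$ has a finite filtration with factors $M_j$, then $\depth M \geq \min_j \depth M_j$ and $\reg M \leq \max_j \reg M_j$.
\item[c.] $\depth B/A \geq \min\{\depth B, \depth A - 1\}$ and $\reg B/A \leq \max\{\reg B, \reg A - 1\}$.
\item[d.] Let $\fa$ be squarefree with $\depth S/\fa \geq \delta \geq 1$. Let $\fa^{[\delta]}$ be generated by $\fa$ and all squarefree monomials of degree $\delta + 1$. Then $S/\fa^{[\delta]}$ is Cohen--Macaulay of dimension $\delta$.
\end{itemize}
\end{fact}

Recall also that $\depth \fa = \depth S/\fa + 1$ when $\fa$ is nonzero and proper.

\subsection{Ideals from cuts}
Let $0 \neq J \subsetneq I \subsetneq S_0$ be squarefree monomial ideals in a polynomial ring $S_0$, and let $S = S_0^{\otimes g}$. The variables of $S$ come in $g$ {\em blocks}. We write a monomial of $S$ as $x = (x_1, \ldots, x_g)$, where the {\em components} $x_i$ are monomials of $S_0$. The {\em type} of $x$ is the word in $\{0,1,2\}^g$ whose $i$'th letter tells how many of the two ideals $I, J$ contain $x_i$.

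\begin{definition} \label{def:ideals} Let $1 \leq s \leq g$.
\begin{itemize}
\item $D_s \sus S$ is spanned by the monomials with all components in $I$, and at least $s$ components in $J$.
\item $K_s \sus S$ is spanned by the monomials with some component in $J$, or fewer than $s$ components outside $I$.
\end{itemize}
\end{definition}

Each condition defines an up-set of types. The type of a monomial depends only on its support and increases with it. So $D_s$ and $K_s$ are squarefree monomial ideals.

\section{Ascents, graphs and intervals} \label{sec:pro}

We put the cut-preserving theorem of \cite{Fl} in the form of an interval partition. For chains this gives a filtration, used in Section \ref{sec:depth}, and a partition of words, used in Section \ref{sec:herzog}.

\subsection{The profunctor of a relation}
Let $P$ and $Q$ be finite posets. A {\em profunctor} $f$ from $P$ to $Q$ assigns to each $p \in P$ a down-set $f(p)$ of $Q$, with $f(p) \sus f(p')$ when $p \leq p'$. They form a poset $\Pro(P,Q)$ under pointwise inclusion. Following \cite{Fl}, the {\em ascent} and the {\em graph} of $f$ are
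\begin{align*}
\Lambda f & = \{ (q,p) \, | \, p \text{ is minimal among the elements with } q \in f(p) \}, \\
\Gamma f & = \{ (q,p) \, | \, q \text{ is minimal in } Q \setminus f(p) \}.
\end{align*}
The next statement is a reformulation of \cite[Theorem 3.7]{Fl} for finite posets, and the argument is Fl{\o}ystad's.

\begin{proposition} \label{pro:interval}
For each $R \sus Q \times P$ there is a unique profunctor $f_R$ with
\[ \Lambda f_R \sus R, \qquad \Gamma f_R \cap R = \emptyset. \]
If $R \sus R'$ then $f_R \leq f_{R'}$.
\end{proposition}

\begin{proof}
The least profunctor has empty ascent, so there is a maximal $f$ with $\Lambda f \sus R$. Suppose $(q,p) \in \Gamma f \cap R$. Adding $q$ to $f(p')$ for all $p' \geq p$ gives a larger profunctor whose ascent is contained in $\Lambda f \cup \{(q,p)\}$. This is against maximality, so $\Gamma f \cap R = \emptyset$.

Now let $R \sus R'$, $\Lambda f \sus R$ and $\Gamma f' \cap R' = \emptyset$. If $f \not\leq f'$, choose $(q,p)$ minimal in the product order such that $q \in f(p) \setminus f'(p)$. For $p' < p$ we have $q \notin f'(p')$, and so $q \notin f(p')$. For $q' < q$ we have $q' \in f(p)$, and so $q' \in f'(p)$. Hence $(q,p) \in \Lambda f \cap \Gamma f'$, which is impossible. So $f \leq f'$. Taking $R = R'$ gives uniqueness.
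\end{proof}

When $P = [m]$ and $Q = [r]$ we identify a down-set of $Q$ with its size. A profunctor is then a sequence $0 = f(0) \leq f(1) \leq \cdots \leq f(m) \leq r$, and
\begin{equation} \label{eq:chain}
\begin{aligned}
\Lambda f & = \{ (q,p) \, | \, f(p-1) < q \leq f(p) \}, \\
\Gamma f & = \{ (f(p)+1,p) \, | \, f(p) < r \},
\end{aligned}
\end{equation}
where $p$ runs through $[m]$.

\subsection{Thresholds}

\begin{proposition} \label{pro:filt}
Let $A \subsetneq B \subsetneq C$ be monomial ideals in $S_0$, and $g = r+m-1$ with $r,m \geq 1$. Let $M = (C/A)^{\otimes g}$, and let $M'$ be the submodule spanned by the monomials with at least $r$ components in $B$.
\begin{itemize}
\item[a.] $M'$ has a finite filtration where each factor is a tensor product of $r$ copies of $B/A$ and $m-1$ modules, each equal to $C/B$ or $C/A$.
\item[b.] $M/M'$ has a finite filtration where each factor is a tensor product of $m$ copies of $C/B$ and $r-1$ modules, each equal to $B/A$ or $C/A$.
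\end{itemize}
\end{proposition}

\begin{proof}
Let $\pi : [r] \times [m] \to [g]$ send $(q,p)$ to $p+q-1$, and let $f \in \Pro([m],[r])$. By \eqref{eq:chain}, the points of $\Lambda f \cup \Gamma f$ with second coordinate $p$ are sent injectively into the interval from $p + f(p-1)$ to $p + f(p)$. These intervals are disjoint, so $\pi$ is injective on $\Lambda f \cup \Gamma f$.

For a monomial $x$ of $M$, let $f_x$ be the profunctor of the relation $\{(q,p) \, | \, x_{\pi(q,p)} \in B\}$. By Proposition \ref{pro:interval}, $f_x = f$ if and only if
\[ x_i \in B \text{ for } i \in \pi(\Lambda f), \qquad x_i \notin B \text{ for } i \in \pi(\Gamma f). \]
Furthermore $f_x \leq f_{x'}$ when $x$ divides $x'$. So for an up-set $\cF$ of profunctors, the monomials with $f_x \in \cF$ span a submodule $M(\cF)$. If $f$ is minimal in $\cF$, then $M(\cF)/M(\cF \setminus \{f\})$ is the tensor product with $B/A$ in the positions $\pi(\Lambda f)$, with $C/B$ in the positions $\pi(\Gamma f)$, and with $C/A$ elsewhere.

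Consider the cut $(\cI,\cF)$ where $\cF$ consists of the $f$ with $f(m) = r$, and $\cI$ is its complement. If $f_x \in \cF$ then $|\Lambda f_x| = r$, so $x \in M'$. If $f_x \in \cI$ then $|\Gamma f_x| = m$, so at most $r-1$ components of $x$ are in $B$. Hence $M' = M(\cF)$. Remove minimal elements from $\Pro([m],[r])$ one at a time, first those of $\cI$ and then those of $\cF$. This gives b and a.
\end{proof}

\subsection{Alternating words}

\begin{proposition} \label{pro:alt}
The set of words in $\{0,1,2\}^g$ containing both a $0$ and a $2$ is a disjoint union of boxes $E_1 \times \cdots \times E_g$ such that:
\begin{itemize}
\item[i.] Each $E_p$ is one of $\{0\}$, $\{2\}$, $\{0,1\}$, $\{1,2\}$.
\item[ii.] In each box, $\{0\}$ and $\{2\}$ occur equally often.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\epsilon = (\epsilon_1, \ldots, \epsilon_{g+1})$ be one of the two sequences $0,2,0,\ldots$ and $2,0,2,\ldots$. For a word $e$, let $f_{\epsilon,e} \in \Pro([g],[g+1])$ be the profunctor of the relation $\{ (q,p) \, | \, e_p = \epsilon_q \}$.

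Let $f = f_{\epsilon,e}$. Since $\epsilon_q \neq \epsilon_{q+1}$, each difference $f(p) - f(p-1)$ is $0$ or $1$. In particular $f(p) < g+1$. By Proposition \ref{pro:interval} and \eqref{eq:chain}, the words $e'$ with $f_{\epsilon,e'} = f$ form the box with
\[ E_p = \begin{cases} \{ \epsilon_{f(p)} \}, & f(p) = f(p-1) + 1, \\
\{0,1,2\} \setminus \{\epsilon_{f(p)+1}\}, & f(p) = f(p-1). \end{cases} \]
This box satisfies i, and it satisfies ii when $f(g)$ is even.

We see that $f$ increases at $p$ exactly when $e_p = \epsilon_{f(p-1)+1}$. Erase the letters $1$ from $e$, and let $b$ be the number of maximal constant runs in what remains. Then $f$ increases at the first letter of each run and nowhere else, except that the first run is skipped if its letter is not $\epsilon_1$. So for $b \geq 1$ the two choices of $\epsilon$ give the values $b$ and $b-1$ for $f_{\epsilon,e}(g)$, and for $b = 0$ both give $0$.

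The word $e$ contains both $0$ and $2$ if and only if $b \geq 2$. In this case exactly one $\epsilon$ makes $f_{\epsilon,e}(g)$ even and positive, and otherwise none does. The boxes of the pairs $(\epsilon,f)$ with $f(g)$ even and positive therefore form the partition.
\end{proof}

For $g = 3$ this is the partition in Example \ref{ex:intro}.

\section{An ideal and its quotient} \label{sec:herzog}

We show that $S/D_1$ has a Stanley decomposition which makes no use of $I/J$. The ideal $D_1$ cannot avoid $I/J$, and this disproves Herzog's conjecture.

\begin{proposition} \label{pro:quot}
Suppose that
\[ \sdepth I \geq \rho, \quad \sdepth S_0/J \geq \rho, \quad \sdepth J + \sdepth S_0/I \geq 2\rho. \]
Then $\sdepth S/D_1 \geq \rho g$.
\end{proposition}

\begin{proof}
A monomial is outside $D_1$ if and only if its type either lies in the box $\{0,1\}^g$, or contains both a $0$ and a $2$. Partition the latter types by Proposition \ref{pro:alt}. The monomials with type in a given box are those of a tensor product, where the factors $\{0\}$, $\{2\}$, $\{0,1\}$, $\{1,2\}$ correspond to $S_0/I$, $J$, $S_0/J$, $I$. Pair each factor $S_0/I$ with a factor $J$, and apply Lemma \ref{lem:basic} c and b.
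\end{proof}

\begin{theorem} \label{thm:herzog}
Let $S_0 = \kk[z_1, \ldots, z_5]$, $I = (z_iz_j \, | \, i < j)$ and $J = (z_1z_2z_3)$. The squarefree ideal $D_1$, in $5g$ variables, is generated in degree $2g+1$, and
\[ \sdepth S/D_1 \geq 3g, \qquad \sdepth D_1 \leq 3g - \frac{g-41}{20}. \]
In particular {\rm (C)} fails for $g \geq 42$.
\end{theorem}

\begin{proof}
\noindent{\bf Part I.} We check the hypothesis of Proposition \ref{pro:quot} with $\rho = 3$. With indices modulo $5$, the ten spaces
\[ z_iz_{i+1}\kk[z_i,z_{i+1},z_{i+2}], \qquad z_iz_{i+2}\kk[z_i,z_{i+2},z_{i+4}] \]
partition the monomials with support of size two or three. For each larger support, the monomials with exactly this support span one Stanley space. So $\sdepth I \geq 3$. We also have
\begin{align*}
J & = z_1z_2z_3\kk[z_1, \ldots, z_5], \\
S_0/I & = \kk[z_1] \oplus z_2\kk[z_2] \oplus \cdots \oplus z_5\kk[z_5], \\
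S_0/J & = \kk[z_2,z_3,z_4,z_5] \oplus z_1\kk[z_1,z_3,z_4,z_5] \oplus z_1z_2\kk[z_1,z_2,z_4,z_5].
\end{align*}
Their Stanley depths are thus at least $5$, $1$ and $4$. Hence $\sdepth S/D_1 \geq 3g$.

\medskip
\noindent{\bf Part II.} The ideal $D_1$ is the sum of the ideals $I^{\otimes (i-1)} \otimes J \otimes I^{\otimes (g-i)}$, so it is generated in degree $2g+1$. Sorting its monomials by the first component in $J$ gives, as graded vector spaces,
\[ D_1 = \bigoplus_{i=1}^g (I/J)^{\otimes (i-1)} \otimes J \otimes I^{\otimes (g-i)}. \]
The Hilbert series of $I$, $J$ and $I/J$ begin respectively
\[ 10t^2 + 30t^3 + \cdots, \qquad t^3 + 5t^4 + \cdots, \qquad 10t^2 + 29t^3 + \cdots. \]
So the $i$'th summand has dimension $10^{g-1}$ in degree $2g+1$, and dimension
$10^{g-1}\bigl(5 + \frac{29}{10}(i-1) + 3(g-i)\bigr)$ in degree $2g+2$. Summing over $i$, Lemma \ref{lem:basic}d gives
\[ \sdepth D_1 \leq 5 + \frac{59}{20}(g-1) = 3g - \frac{g-41}{20}. \qedhere \]
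\end{proof}

\section{Stanley depth and depth} \label{sec:depth}

We now take a pair $J \sus I$ where $I/J$ has depth at least $4$, but contains four monomials which together have room for only $15$ directions. We show that $D_s$ and $S/K_s$ inherit nearly all of this deficit in each block.

\subsection{A pair of ideals in six variables}
In the rest of the article $S_0 = \kk[a,b,c,d,u,v]$ and
\[ I = (uv,\, ua,\, ub,\, vc,\, vd), \qquad J = (ubc,\, uac,\, vac,\, vad). \]
Then $J \sus I$. The complements of the supports of these generators are the facets of the two complexes in the six-vertex relative example of \cite{DGKM}. We prove directly all that we use about it.

\begin{lemma} \label{lem:seeddepth}
The depths of $J$, $I$, $I/J$, $S_0/J$, $S_0/I$ are at least $5,4,4,4,3$ respectively. The regularities of $J$, $I$, $I/J$ are at most $3,2,2$.
\end{lemma}

\begin{proof}
Take the generators in the order listed, and form the colon ideal of the preceding generators by the next one. For $I$ these ideals are $(v)$, $(v,a)$, $(u)$, $(u,c)$. For $J$ they are $(b)$, $(u)$, $(c)$. So $I$ is filtered by polynomial rings in at least four variables, shifted to degree $2$. Likewise $J$ is filtered by polynomial rings in at least five variables, shifted to degree $3$. Now use Fact \ref{fact} b and c.
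\end{proof}

We need four sets of monomials:
\begin{align*}
T & = \{uad,\, ubd,\, vbd,\, vbc\}, & G & = \{ud,\, bd,\, vb\}, \\
W & = \{uacd,\, uvad,\, ubcd,\, vabd,\, vabc,\, uvbc\}, & L & = \{uabd,\, uvbd,\, vbcd\}.
\end{align*}
Here $G$ and $L$ consist of the gcd's and the lcm's of the three pairs of consecutive elements of $T$. Let $E$ consist of $L$ and the twelve monomials $ty$ where $t \in T$ and $y$ is a variable dividing $t$. So $|E| = 15$.

\begin{lemma} \label{lem:seed} \hskip 1mm
\begin{itemize}
\item[a.] The monomials of $G$ have type $0$, those of $T$ and $E$ have type $1$, and those of $W$ have type $2$.
\item[b.] The product of an element of $T$ and a variable is in $E \cup W$. If it is squarefree, it is in $L \cup W$.
\item[c.] The gcd of two distinct elements of $T$ is not in $I$.
\item[d.] Each element of $L$ is divisible by exactly two elements of $T$, and their gcd is in $G$. This gives a bijection $L \to G$. Each element of $E \setminus L$ is divisible by only one element of $T$.
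\end{itemize}
\end{lemma}

\begin{proof}
The squarefree products in b are:
\[ \begin{array}{c|c|c}
t & \text{in } L & \text{in } W \\ \hline
uad & uabd & uacd,\ uvad \\
ubd & uabd,\ uvbd & ubcd \\
vbd & uvbd,\ vbcd & vabd \\
vbc & vbcd & vabc,\ uvbc
\end{array} \]
This gives b and d. The gcd's in c are the elements of $G$ together with $d$, $b$ and $1$, and no generator of $I$ divides any of these. The elements of $T$ are divisible by $ua, ub, vd, vc$ respectively, and those of $W$ by $uac$, $vad$, $ubc$, $vad$, $vac$, $ubc$. No generator of $J$ divides an element of $L$. Since $J$ is squarefree, it then contains no element of $T \cup E$.
\end{proof}

\subsection{Bounds for depth}
Let $g = s+h$ with $s,h \geq 1$.

\begin{proposition} \label{pro:depth}
The ideal $D_s$ has a linear resolution, and
\[ \depth D_s \geq 5s + 4h, \qquad \depth S/K_s \geq 3s + 4h. \]
\end{proposition}

\begin{proof}
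Apply Proposition \ref{pro:filt}a to $0 \sus J \sus I$ with $r = s$ and $m = h+1$. Then $M' = D_s$. Each factor is a tensor product of $s$ copies of $J$ and $h$ modules equal to $I/J$ or $I$. By Lemma \ref{lem:seeddepth} and Fact \ref{fact} we get $\depth D_s \geq 5s+4h$ and $\reg D_s \leq 3s+2h$. As $D_s$ is zero in degrees below $3s+2h$, its resolution is linear.

Next apply Proposition \ref{pro:filt}b to $J \sus I \sus S_0$ with $m = s$ and $r = h+1$. Then $M/M' = S/K_s$. Each factor is a tensor product of $s$ copies of $S_0/I$ and $h$ modules equal to $I/J$ or $S_0/J$. So it has depth at least $3s+4h$.
\end{proof}

\subsection{Bounds for Stanley depth}
A Stanley space may escape the deficit in a block by passing up to $W$ or down to $G$. The next two proofs show that for large $s$ there is little room for this.

\begin{proposition} \label{pro:ideal}
Let $\fa \supseteq D_s$ be a monomial ideal which agrees with $D_s$ in degree $4s+3h-1$. Then
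\[ \sdepth \fa \leq 6s + \frac{15h}{4} + \frac{3h}{2(s+1)}. \]
\end{proposition}

\begin{proof}
Let $\Omega_j$ be the set of monomials with $j$ components in $W$ and the others in $T$. Then $\Omega_s \sus D_s$ and
\[ |\Omega_j| = \binom{g}{j}6^j4^{g-j}, \qquad |\Omega_{s+1}| = \frac{3h}{2(s+1)}|\Omega_s|. \]
Take a Stanley decomposition of $\fa$ where each space has at least $\rho$ directions. Call $(x,y)$ a {\em move} if $x \in \Omega_s$, the variable $y$ is a direction of the space containing $x$, and $y$ belongs to a block $i$ with $x_i \in T$. The other blocks have $6s$ variables, so there are at least $(\rho - 6s)|\Omega_s|$ moves.

Consider the product $xy$ of a move. By Lemma \ref{lem:seed}b, either it is in $\Omega_{s+1}$, or it has $s$ components in $W$, one in $E$ and the rest in $T$. The number of monomials of the second kind is
\[ \binom{g}{s}6^s \cdot h \cdot 15 \cdot 4^{h-1} = \frac{15h}{4}|\Omega_s|. \]
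It therefore suffices to show that distinct moves have distinct products.

Suppose $xy = x'y'$ for distinct moves. Then $x \neq x'$, and both lie in the space containing $xy$. By Lemma \ref{lem:basic}a so does $z = \gcd(x,x') = x/y'$. It has degree $4s+3h-1$, and so $z \in D_s$.
\begin{itemize}
\item[1.] If $y$ and $y'$ are in the same block $i$, then $z_i$ is the gcd of two distinct elements of $T$. By Lemma \ref{lem:seed}c it is not in $I$.
\item[2.] If $y$ is in block $i$ and $y'$ in block $i' \neq i$, then $x_{i'} = x'_{i'}y'$ has degree four, so it is in $W$. We get $z$ from $x$ by replacing this component with $x'_{i'} \in T$. So only $s-1$ components of $z$ are in $J$.
\end{itemize}
In both cases $z \notin D_s$, a contradiction.
\end{proof}

\begin{proposition} \label{pro:ring}
Let $\fa \supseteq K_s$ be a monomial ideal which agrees with $K_s$ in degree $2s+3h$. Then
\[ \sdepth S/\fa \leq 6s + \frac{15h}{4} + \frac{3h}{4(s+1)}. \]
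\end{proposition}

\begin{proof}
Now let $\Omega_j$ be the set of monomials with $j$ components in $G$ and the others in $T$. Then
\[ |\Omega_j| = \binom{g}{j}3^j4^{g-j}, \qquad |\Omega_{s+1}| = \frac{3h}{4(s+1)}|\Omega_s|. \]
The elements of $\Omega_s$ have degree $2s+3h$ and are outside $K_s$, so they are monomials of $S/\fa$. Take a Stanley decomposition of $S/\fa$ where each space has at least $\rho$ directions, and define moves as in the previous proof. Again there are at least $(\rho - 6s)|\Omega_s|$ of them.

The product of a move is outside $K_s$, so none of its components is in $J$. Hence it has $s$ components in $G$, one in $E$ and the rest in $T$. There are $\frac{15h}{4}|\Omega_s|$ such monomials. The product determines the block $i$ of the move, as the position of its only component of degree four. By Lemma \ref{lem:seed}d it then comes from at most two moves. Call it {\em double} if it comes from two moves $(x,y)$ and $(x',y')$. It remains to show that there are at most $|\Omega_{s+1}|$ double products.

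To a double product we assign $z = \gcd(x,x')$. By Lemma \ref{lem:seed}d it is in $\Omega_{s+1}$, and it lies in the same space as $x$. By the same lemma, $z$ and $i$ determine the product. Suppose $z$ is also assigned to a double product with block $i' \neq i$. Then the space of $z$ contains two multiples of $z$, one obtained by raising $z_i$ to an element of $T$, and one by raising $z_{i'}$ to an element of $T$. It also contains their lcm. But this has only $s-1$ components outside $I$, so it is in $K_s$, which is impossible. The assignment is therefore injective.
\end{proof}

\subsection{The main theorem}

\begin{theorem} \label{thm:depth}
Let $S$ have $n = 6g$ variables, $g \geq 2$.
\begin{itemize}
\item[a.] There is a squarefree monomial ideal $\fa$ with
\[ \depth \fa - \sdepth \fa \geq g/4 - 3\sqrt g. \]
It may be chosen with a linear resolution, or alternatively with $S/\fa$ Cohen--Macaulay.
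\item[b.] There is a squarefree monomial ideal $\fa$ with $S/\fa$ Cohen--Macaulay and
\[ \depth S/\fa - \sdepth S/\fa \geq g/4 - 4\sqrt g. \]
\end{itemize}
\end{theorem}

\begin{proof}
Let $s = \lfloor \sqrt g \rfloor$ and $h = g-s$. Then $s$ and $h/(s+1)$ are both at most $\sqrt g$.

a. Take either $\fa = D_s$, or $\fa = D_s^{[\delta]}$ with $\delta = 5s+4h-1$. By Proposition \ref{pro:depth} and Fact \ref{fact}d, the first has a linear resolution, the second has Cohen--Macaulay quotient, and both have depth at least $5s+4h$. Both agree with $D_s$ in degrees up to $\delta$. By Proposition \ref{pro:ideal} the difference is at least
\[ \frac h4 - s - \frac{3h}{2(s+1)} \geq \frac g4 - \frac 54\sqrt g - \frac 32 \sqrt g. \]

b. Take $\fa = K_s^{[\delta]}$ with $\delta = 3s+4h$. Then $S/\fa$ is Cohen--Macaulay of dimension $\delta$, and $\fa$ agrees with $K_s$ in degrees up to $\delta$. By Proposition \ref{pro:ring} the difference is at least
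\[ \frac h4 - 3s - \frac{3h}{4(s+1)} \geq \frac g4 - \frac{13}{4}\sqrt g - \frac 34\sqrt g. \qedhere \]
\end{proof}

A pure simplicial complex is {\em partitionable} if its faces are a disjoint union of intervals whose top elements are facets. By \cite{DGKM} a Cohen--Macaulay complex need not be partitionable. Passing to a skeleton of bounded codimension does not repair this.

\begin{corollary}
For each $k$ there is a Cohen--Macaulay simplicial complex none of whose skeleta of codimension at most $k$ is partitionable.
\end{corollary}

\begin{proof}
Take the complex whose Stanley--Reisner ideal is the $\fa$ of part b, with $g/4 - 4\sqrt g > k$. Its facets have $\delta = \depth S/\fa$ vertices. Suppose the skeleton of faces with at most $j \leq \delta$ vertices is partitionable, and let each larger face be an interval by itself. The monomials with support in an interval $[F,F']$ span a Stanley space with directions $F'$. So $j \leq \sdepth S/\fa < \delta - k$.
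\end{proof}

\section{Projective dimension two} \label{sec:small}

The counterexamples of Section \ref{sec:depth} have hundreds of variables. Here we give a much smaller one to (A). As in \cite{DGKM}, we take so many copies of $I/J$ that one of them gets no help from the rest. Our copies are placed along the lines of an affine plane.

\medskip
Let $S$ now be the polynomial ring in a variable $w$ and $42$ variables $y_{i,j}$, where $i \in \mathbb F_7 \setminus \{0\}$ and $j \in \mathbb F_7$. For each of the $49$ affine functions $\ell : \mathbb F_7 \to \mathbb F_7$, let $V_\ell$ be the set of the six variables $y_{i,\ell(i)}$. These sets cover the $y$-variables, and two of them share at most one variable.

Choose a bijection of each $V_\ell$ with $\{a,b,c,d,u,v\}$. Let $I_\ell$, $J_\ell$ be the ideals of $S$, and $T_\ell$, $L_\ell$, $W_\ell$ the sets of monomials, corresponding to $I, J, T, L, W$. Let $m_\ell$ be the product of the $y$-variables outside $V_\ell$, and put
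\[ \fa = \sum_\ell m_\ell (J_\ell + wI_\ell). \]

\begin{theorem} \label{thm:small}
The squarefree ideal $\fa$ in $43$ variables has projective dimension at most two, so $\depth \fa \geq 41$. However $\sdepth \fa \leq 40$.
\end{theorem}

\begin{proof}
Say that a monomial {\em avoids} the variables which do not divide it. A multiple of $m_\ell$ avoids no $y$-variable outside $V_\ell$. Hence:
\begin{itemize}
\item[($*$)] A monomial avoiding two variables of $V_\ell$ is not divisible by $m_{\ell'}$ for any $\ell' \neq \ell$.
\end{itemize}

\noindent{\bf Part I.} Let $B$ be generated by the $42$ products of all but one of the $y$-variables. Let $B_\ell$ be generated by the six products of all but one of the variables in $V_\ell$. For both ideals the successive colon ideals of the generators are generated by one variable, so they have projective dimension at most one. No variable divides all generators of $J$, so $B_\ell \sus J_\ell$ and $B = \sum m_\ell B_\ell \sus \fa$.

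A monomial outside $B$ avoids at least two $y$-variables. By ($*$) it is divisible by at most one $m_\ell$. Also $(m_\ell) \cap B = m_\ell B_\ell$. Up to shifts in degree we get
\[ \fa/B \cong \bigoplus_\ell (J_\ell + wI_\ell)/B_\ell. \]
Furthermore $(J_\ell + wI_\ell)/J_\ell \cong wI_\ell/wJ_\ell \cong I_\ell/J_\ell$. By Lemma \ref{lem:seeddepth} we have $\pd J_\ell \leq 1$ and $\pd I_\ell/J_\ell \leq 2$. So $J_\ell + wI_\ell$ has projective dimension at most two. The same then holds for its quotient by $B_\ell$, for $\fa/B$, and for $\fa$.

\medskip
\noindent{\bf Part II.} Suppose $\fa$ has a Stanley decomposition where each space has at least $41$ directions. So among any three variables, one is a direction of a given space.

Call $\ell$ {\em spoiled} if for some $\omega \in W_\ell$ the space containing $m_\ell\omega$ also contains one of the $42$ generators of $B$. No space contains both $m_\ell\omega$ and $m_{\ell'}\omega'$ with $\omega \in W_\ell$, $\omega' \in W_{\ell'}$ and $\ell \neq \ell'$. Indeed their gcd avoids two variables of $V_\ell$ and two of $V_{\ell'}$, so by ($*$) it is not in $\fa$. Thus at most $42$ of the $49$ functions are spoiled. Fix one $\ell$ which is not.

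For $\omega \in W_\ell$, the monomial $m_\ell\omega$ avoids $w$ and two variables of $V_\ell$. Its product with either of the last two is a generator of $B$. So $w$ is a direction of its space, and $m_\ell\omega$ and $wm_\ell\omega$ lie in the same space.

For $t \in T_\ell$, the monomial $wm_\ell t \in \fa$ avoids three variables of $V_\ell$. By Lemma \ref{lem:seed}b its space contains $wm_\ell\eta$ for some multiple $\eta$ of $t$ in $L_\ell \cup W_\ell$. If $\eta \in W_\ell$, the space also contains $m_\ell\eta$, and hence $\gcd(wm_\ell t, m_\ell \eta) = m_\ell t$. But $m_\ell t \notin \fa$, by ($*$) and since $t \notin J_\ell$. So $\eta \in L_\ell$.

As $|T_\ell| = 4$ and $|L_\ell| = 3$, there are distinct $t,t' \in T_\ell$ with $wm_\ell t$ and $wm_\ell t'$ in the same space. Then $wm_\ell\gcd(t,t') \in \fa$. By ($*$) this forces $\gcd(t,t') \in I_\ell$, contradicting Lemma \ref{lem:seed}c.
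\end{proof}

Our bounds give the ratio $\sdepth/\depth \leq 15/16 + o(1)$ in Theorem \ref{thm:depth}, and $\sdepth D_1/\sdepth (S/D_1) \leq 59/60 + o(1)$ in Theorem \ref{thm:herzog}. We do not know if these ratios can be arbitrarily small.

\begin{problem}
Must $\sdepth \fa$ and $\sdepth S/\fa$ tend to infinity with $\depth \fa$? Must $\sdepth \fa$ tend to infinity with $\sdepth S/\fa$?
\end{problem}

\begin{problem}
Is $n - \sdepth \fa$ bounded on monomial ideals of projective dimension two?
\end{problem}

\end{document}
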